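\documentclass[aps, prl, twocolumn, notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbraq}[1]{|#1\rangle\langle #1|}
\newcommand{\prlparagraph}[1]{\emph{#1.---}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cNL}{\mathcal{N\!L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact nonlocality thresholds for the security of standard device-independent quantum key distribution protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In standard device-independent quantum key distribution protocols, the honest users announce their measurement settings and distil a key from their outcomes. Some nonlocal correlations are known to be useless for all such protocols, but a wide gap has separated them from the correlations known to be useful. We close this gap in the simplest Bell scenario, for collective attacks and arbitrary two-way communication. With two binary measurements per party, the two-qubit Werner state yields a key if and only if its visibility exceeds $5/\sqrt{41}\approx0.7809$, a noise tolerance of about $10.96\%$. A CHSH value guarantees a key if and only if it exceeds $(24-6\sqrt2)/7\approx2.2164$. Both results rest on a tight analytic bound on the overlap of the eavesdropper's states. We also extend the known impossibility result for Werner states from projective to arbitrary measurements, and we enlarge the region of insecurity of the CHSH-based protocols with additional key settings.
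\end{abstract}

\maketitle

\prlparagraph{Introduction}
Device-independent quantum key distribution (DIQKD) allows two users to establish a secret key with uncharacterised devices \cite{ABG+07,PAB+09}. Security is inferred from the observed correlation alone, which must violate a Bell inequality.

Farkas, Balanz\'o-Juand\'o, {\L}ukanowski, Ko{\l}ody\'nski and Ac\'in showed that a violation is not enough for \emph{standard} protocols, those in which both users announce their settings \cite{FBL+21}. Their convex combination (CC) attack rules out a key from projective measurements on the two-qubit Werner state \cite{Wer89} up to visibility $v\approx0.7263$, although the state is nonlocal for $v\ge0.6964$ \cite{DBV17}. For the usual protocol based on the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH69}, it does so up to $v\approx0.7445$. The attack was developed further in Refs.~\cite{KHD22,LBF+23}.

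Security proofs have required considerably higher visibilities. In terms of the depolarising noise $(1-v)/2$, one-way protocols with noisy pre-processing and random key settings tolerate $9.33\%$ \cite{SGP+21,TSB+22}. Two-way advantage distillation was shown to tolerate $9.1\%$ under collective attacks \cite{TLR20}, and its analysis has since been improved by sharper security conditions and numerical bounds \cite{HT22,SLT22,HTB24}. For trusted devices, the exact two-way thresholds of the BB84 and six-state protocols were found very recently \cite{SBE26,MS26,SLG+26}. To our knowledge, no such threshold has been determined for DIQKD under depolarising noise. In particular, it has remained open how much nonlocality \emph{is} sufficient.

In this work, we answer this question for the CHSH inequality and strengthen the results of Ref.~\cite{FBL+21} in four ways. (i)~We find the exact CHSH value above which a key is guaranteed, and the exact boundary of the zero-key region in a two-dimensional family of correlations. (ii)~We find the exact critical visibility of the Werner state, optimised over all pairs of binary measurements. (iii)~We remove the restriction to projective measurements from the impossibility result for arbitrarily many settings. (iv)~We enlarge the region of insecurity of every biased CHSH protocol considered in Ref.~\cite{FBL+21}, reaching the exact threshold for most values of the bias.

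\prlparagraph{Methods}
In every round, Alice and Bob choose settings $x$ and $y$, and obtain outcomes $a$ and $b$ with probability
\begin{equation}
p(a,b|x,y)=\tr[\rho_{ABE}(A^x_a\otimes B^y_b\otimes\I)],
\end{equation}
where the third system belongs to the eavesdropper, Eve. They announce the settings and may then use any classical processing with two-way public communication. We say that $p$ \emph{yields a key} if some protocol of this form has a positive asymptotic rate on $p$ and is secure against all collective attacks. In such attacks the state and the measurements are unknown and of arbitrary finite dimension, the rounds are independent and identical, and Eve keeps her quantum systems.

Our impossibility results use CC attacks \cite{AGM06,FBL+21}. Eve writes
\begin{equation}\label{eq:cc}
p=(1-w)\,p^\cL+w\,p^\cNL,
\end{equation}
with $p^\cL$ local and $p^\cNL$ quantum. She implements $p^\cL$ by deterministic strategies, so that after the announcement she holds $e=(a,b)$ in the local rounds and $e={?}$ in the others. The key rate is bounded by the intrinsic information \cite{MW99,FBL+21}. It therefore vanishes if, for every $(x,y)$, Eve can process her data into a variable conditioned on which $a$ and $b$ are independent. We call a correlation \emph{keyless} if it admits an attack with this property. Keyless correlations form a convex set that contains the local ones and is invariant under relabellings.

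The correlation \eqref{eq:cc} is keyless whenever there are non-negative functions $f_{xy}$ and $g_{xy}$ with
\begin{equation}\label{eq:sandwich}
w\,p^\cNL(a,b|x,y)\le f_{xy}(a)\,g_{xy}(b)\le p(a,b|x,y).
\end{equation}
To see this, let Eve replace $e=(a,b)$ by $?$ with probability $(f_{xy}g_{xy}-wp^\cNL)/[(1-w)p^\cL]$, which lies in $[0,1]$. The event $(a,b,?)$ then has the product probability $f_{xy}(a)g_{xy}(b)$, and every other value of her variable fixes both outcomes. Conditions of this kind are known for classical erasure sources \cite{MW99,GGK20}. For binary outcomes with uniform marginals, constant functions satisfy Eq.~\eqref{eq:sandwich} as soon as the correlators $\la A_xB_y\ra=\sum_{a,b}(-1)^{a+b}p(a,b|x,y)$ obey
\begin{equation}\label{eq:unbiased}
w\big(1+|\la A_xB_y\ra^\cNL|\big)\le1-|\la A_xB_y\ra| .
\end{equation}

For our security results, let $a,b,x,y\in\{0,1\}$, and let Bob flip his outcome when $x=y=1$. We write $C_{xy}=(-1)^{xy}\la A_xB_y\ra$ for the correlators after the flip, $\eps_{xy}=(1-C_{xy})/2$ for the error rates and $S=\sum_{x,y}C_{xy}$ for the CHSH value. Let $\rho^{xy}_{ab}$ be Eve's subnormalised state for the outcomes $(a,b)$ after the flip, and define her \emph{overlap}
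\begin{equation}
Q_{xy}=2\tr\Big[\sqrt{\rho^{xy}_{00}}\sqrt{\rho^{xy}_{11}}\Big].
\end{equation}
Up to normalisation, this is the pretty good fidelity. For a fixed pair of key settings, repetition-code advantage distillation \cite{Mau93} is known to succeed when the overlap exceeds the error rate \cite{SLT22,HTB24}.

Eve can, however, make any one overlap vanish and still violate the CHSH inequality. Borrowing the idea of random key settings \cite{SGP+21}, we therefore build each block of the repetition code from several pairs of settings, drawn from a distribution $\pi_{xy}$. In the Supplemental Material we show that this protocol yields a key whenever the observed correlation certifies
\begin{equation}\label{eq:ad}
\sum_{x,y}\pi_{xy}Q_{xy}\ge Q_0>\sum_{x,y}\pi_{xy}\eps_{xy}
\end{equation}
for some constant $Q_0$, with a block length that does not depend on the attack.

\prlparagraph{A tight bound on Eve's overlap}
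We use the subscript $\dd$ for averages over the two pairs with $x=y$, and $\oo$ for averages over the two pairs with $x\ne y$. For example, $Q_\dd=(Q_{00}+Q_{11})/2$. Our main technical result is that all quantum states and measurements satisfy
\begin{equation}\label{eq:main}
\mu\,Q_\dd+\nu\,Q_\oo\ge S-2
\end{equation}
whenever
\begin{equation}\label{eq:weights}
\mu,\nu\ge0,\qquad(\mu+8)(\nu+8)=72 .
\end{equation}
With $z=\mu+\nu$, the last condition reads $\mu\nu=8(1-z)$, so $0<z\le1$.

To prove Eq.~\eqref{eq:main}, we first reduce it to qubits. A Naimark dilation makes the measurements projective without changing the states $\rho^{xy}_{ab}$. By Jordan's lemma \cite{PAB+09}, after padding one-dimensional blocks, each local space is a direct sum of qubits on which both observables are unit vectors in the $X$--$Z$ plane. Each $\rho^{xy}_{ab}$ is an average over pairs of blocks. Since $\tr[\sqrt\rho\sqrt\sigma]$ is jointly concave \cite{Lie73} and $S$ is linear, it suffices to treat one pair of blocks.

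Let $G_{xy}=(-1)^{xy}A_x\otimes B_y$, where $A_x$ and $B_y$ are the qubit observables. Let $\Gamma=\pm Y\otimes Y$, with the sign chosen so that $k:=\la\Gamma\ra\in[0,1]$. Conjugation by $\Gamma$ flips both outcomes of every measurement pair, and hence $\Gamma$ commutes with every $G_{xy}$.

Fix $(x,y)$, drop these labels, and let $\Pi_{ab}$ project onto the outcomes $(a,b)$ after Bob's flip. If $\ket\Psi$ purifies $\rho_{ABE}$, then $\Pi_{00}\ket\Psi$ and $\Gamma\Pi_{11}\ket\Psi$ purify $\rho_{00}$ and $\rho_{11}$. The real part of their inner product is $\frac12\la\Gamma(\Pi_{00}+\Pi_{11})\ra=\frac14\la\Gamma(\I+G)\ra$. Uhlmann's theorem, followed by H\"older's inequality with exponents $(4,2,4)$, gives
\begin{equation}
\begin{split}
\tfrac1{16}\la\Gamma(\I+G)\ra^2&\le\|\sqrt{\rho_{00}}\sqrt{\rho_{11}}\|_1^2\\
&\le\sqrt{\tr\rho_{00}\tr\rho_{11}}\;\tfrac12Q\le\tfrac18\la\I+G\ra\,Q .
\end{split}
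\end{equation}
By the inequality of arithmetic and geometric means, $Q+\frac12k^2\la\I+G\ra\ge k\la\Gamma(\I+G)\ra$, that is,
\begin{equation}
Q_{xy}\ge\tfrac12k^2+\big\la(k\Gamma-\tfrac12k^2)\,G_{xy}\big\ra .
\end{equation}
As $S=2\la G_\dd+G_\oo\ra$, it follows that
\begin{equation}\label{eq:W}
S-\mu Q_\dd-\nu Q_\oo\le\la W\ra-\tfrac12zk^2 ,
\end{equation}
where $W$ acts on the eigenspace $\Gamma=\pm1$ as $u_\dd^\pm G_\dd+u_\oo^\pm G_\oo$, with
\begin{equation}
u^\pm_\dd=2\mp\mu g_\pm,\quad u^\pm_\oo=2\mp\nu g_\pm,\quad g_\pm=k\mp\tfrac12k^2 .
\end{equation}

Next we bound $\la W\ra$. The operators $G_\dd=\frac12(A_0B_0-A_1B_1)$ and $G_\oo=\frac12(A_0B_1+A_1B_0)$ anticommute. Writing $A_0A_1=e^{i\alpha Y}$ and $B_0B_1=e^{i\beta Y}$, we find
\begin{equation}
\begin{split}
2G_\dd^2&=1-\cos\alpha\cos\beta+\sin\alpha\sin\beta\;Y\otimes Y,\\
2G_\oo^2&=1+\cos\alpha\cos\beta+\sin\alpha\sin\beta\;Y\otimes Y.
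\end{split}
\end{equation}
Thus $(G_\dd^2,G_\oo^2)$ equals a pair of numbers $(\xi_\dd,\xi_\oo)$ on the eigenspace $\Gamma=1$, and equals $(1-\xi_\oo,1-\xi_\dd)$ on the eigenspace $\Gamma=-1$. The norms $W_\pm$ of $W$ on these spaces are given by
\begin{equation}
\begin{split}
W_+^2&=(u_\dd^+)^2\xi_\dd+(u_\oo^+)^2\xi_\oo,\\
W_-^2&=(u_\dd^-)^2(1-\xi_\oo)+(u_\oo^-)^2(1-\xi_\dd).
\end{split}
\end{equation}
Set $\lambda=1+zg_-/2$. Since $g_+g_-\le k^2$, we have $\lambda u_\oo^+-u_\dd^-=\nu(k^2-zg_+g_-/2)\ge0$, and likewise $\lambda u_\dd^+\ge u_\oo^-$. Therefore
\begin{equation}
\begin{split}
W_+^2+W_-^2/\lambda^2&\le(u_\dd^+)^2+(u_\oo^+)^2\\
&=(2-zg_+)^2+4-16(1-z)g_+^2,
\end{split}
\end{equation}
where the equality uses $\mu\nu=8(1-z)$. The two eigenspaces have probabilities $(1\pm k)/2$. With $\Lambda=(1+k)^2+(1-k)^2\lambda^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
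4\la W\ra^2\le\Lambda\big[(2-zg_+)^2+4\big]-16(1-z)g_+^2\Lambda .
\end{equation}
The first term is a product of two sums of two squares. It equals $J_1^2+J_2^2$, where
\begin{equation}
\begin{split}
J_1&=(2-zg_+)(1+k)+2(1-k)\lambda=4-zk^2,\\
J_2&=2(1+k)-(2-zg_+)(1-k)\lambda\\
&=4k-(1-k)(zk^2-z^2g_+g_-/2)\in[0,4k].
\end{split}
\end{equation}
In the second term, $g_+^2\Lambda\ge g_+^2(1+k)^2\ge k^2$. Altogether,
\begin{equation}
4\la W\ra^2\le(4-zk^2)^2+16zk^2=(4+zk^2)^2 .
\end{equation}
The right-hand side of Eq.~\eqref{eq:W} is thus at most $2$, which proves Eq.~\eqref{eq:main}.

\prlparagraph{How much nonlocality is sufficient for DIQKD}
Choose $\pi_{00}=\pi_{11}=\mu/(2z)$ and $\pi_{01}=\pi_{10}=\nu/(2z)$. By Eqs.~\eqref{eq:ad} and \eqref{eq:main}, a quantum correlation with arbitrary marginals yields a key if
\begin{equation}\label{eq:key}
S-2>\mu\,\eps_\dd+\nu\,\eps_\oo
\end{equation}
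for some weights obeying Eq.~\eqref{eq:weights}.

To find matching attacks, label the four pairs of settings by $i=1,\dots,4$, and consider correlations with uniform marginals and $S>2$. Such a correlation is keyless if there are $w\ge0$ and a quantum correlation with uniform marginals and flipped correlators $D_i\ge0$ such that
\begin{equation}\label{eq:attack}
w(1+D_i)\le1-C_i\ \ \forall i,\quad w\Big(\sum_iD_i-2\Big)\ge S-2 .
\end{equation}
Indeed, decrease $w$ until the second condition is an equality. The numbers $\ell_i=[1-C_i-w(1-D_i)]/2$ are then non-negative and add up to $1-w$. With probability $\ell_i$, Eve uses one of the two deterministic strategies that produce an error on pair $i$ only, chosen uniformly. Together with $D$, used with probability $w$, this reproduces $C$. Finally, $1+C_i=S-2+\sum_{j\ne i}(1-C_j)\ge3w$, so Eq.~\eqref{eq:unbiased} holds for either sign of $C_i$.

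We apply this to the family with uniform marginals and
\begin{equation}\label{eq:slice}
C_{00}=C_{11}=s,\qquad C_{01}=C_{10}=t,
\end{equation}
in the nonlocal quantum region $s+t>1$, $s^2+t^2\le1$. This is the two-setting part of the family studied in Ref.~\cite{FBL+21}. By symmetry, let $s\ge t$, so that $0<\eps_\dd\le\eps_\oo$. The minimum of the right-hand side of Eq.~\eqref{eq:key} over the weights is
\begin{equation}
\Phi=\begin{cases}\eps_\dd,&\eps_\oo\ge\frac98\eps_\dd,\\
12\sqrt{2\eps_\dd\eps_\oo}-8(\eps_\dd+\eps_\oo),&\eps_\oo\le\frac98\eps_\dd,\end{cases}
\end{equation}
attained at $\mu=1$ and at $\mu+8=\sqrt{72\eps_\oo/\eps_\dd}$, respectively. For the attack, let $\tau=\min\{\frac12,\sqrt{2\eps_\oo/\eps_\dd}-1\}$ and take $D$ in the same family, with
\begin{equation}\label{eq:sliceattack}
D_\dd=\frac{1-\tau^2}{1+\tau^2},\quad D_\oo=\frac{2\tau}{1+\tau^2},\quad w=\eps_\dd(1+\tau^2).
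\end{equation}
Then $w(1+D_\dd)=2\eps_\dd$ and $w(1+D_\oo)=\eps_\dd(1+\tau)^2\le2\eps_\oo$, while $w(\sum_iD_i-2)=4\eps_\dd\tau(1-\tau)=\Phi$. So the correlation is keyless if $S-2\le\Phi$, and it yields a key otherwise. Explicitly, it yields a key \emph{if and only if}
\begin{equation}\label{eq:region}
\begin{cases}5s+4t>5,&9s-8t\ge1,\\
3-s-t>3\sqrt{2(1-s)(1-t)},&9s-8t\le1.\end{cases}
\end{equation}

For $\mu=\nu=6\sqrt2-8$, condition \eqref{eq:key} involves only the CHSH value, because $\eps_\dd+\eps_\oo=1-S/4$. It becomes
\begin{equation}\label{eq:Scrit}
S>S_\text{crit}=\frac{24-6\sqrt2}{7}\approx2.2164 .
\end{equation}
Hence every quantum correlation with $S>S_\text{crit}$ yields a key, whereas for every $S\in(2,S_\text{crit}]$ the correlation with $s=t=S/4$ is keyless. The attack at this symmetric point was already considered in Ref.~\cite{LBF+23}. Equation \eqref{eq:main} shows that no collective attack has a better threshold, so a quantum memory does not help Eve to prevent key distillation here.

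\prlparagraph{Werner states}
Consider now
\begin{equation}
\rho^v=v\ketbraq{\psi_-}+(1-v)\,\I/4,
\end{equation}
where $\ket{\psi_-}$ is the singlet. If Alice measures $-Z$ and $-X$, and Bob measures $\cos\theta\,Z+\sin\theta\,X$ and $\sin\theta\,Z-\cos\theta\,X$, they obtain Eq.~\eqref{eq:slice} with $(s,t)=v(\cos\theta,\sin\theta)$. The unbiased choice $\theta=\pi/4$ has the threshold $(6\sqrt2-3)/7\approx0.7836$. The choice $\tan\theta=4/5$ does better: it gives $5s+4t=\sqrt{41}\,v$, and hence a key for
\begin{equation}\label{eq:vcrit}
v>v_\text{crit}=\frac5{\sqrt{41}}\approx0.7809 .
\end{equation}
This corresponds to a depolarising noise of about $10.96\%$. The protocol simply runs the repetition code on the rounds with $x=y$.

This value is optimal. In the Supplemental Material we prove that for $v\le v_\text{crit}$, \emph{any} two binary measurements per party on $\rho^v$ give a keyless correlation. Equation \eqref{eq:vcrit} is therefore the exact critical visibility of the Werner state in this scenario.

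We now allow any number of settings and outcomes, and arbitrary positive operator-valued measures (POVMs). Let $v_\cL<1$ be the largest visibility at which $\rho^v$ is local for all POVMs. For $v>v_\cL$, Eve mixes the correlations of $\rho^{v_\cL}$ and of the singlet with $w=(v-v_\cL)/(1-v_\cL)$, as in Ref.~\cite{FBL+21}. All operators $M,N\ge0$ satisfy
\begin{equation}
\begin{split}
\la\psi_-|M\otimes N\ket{\psi_-}&\le\tfrac12\tr M\tr N,\\
\tr[\rho^v(M\otimes N)]&\ge\tfrac14(1-v)\tr M\tr N .
\end{split}
\end{equation}
The product $\frac w2\tr A^x_a\tr B^y_b$ thus satisfies Eq.~\eqref{eq:sandwich} whenever $w\le(1-v)/2$. Consequently, \emph{all} correlations of $\rho^v$ are keyless for
\begin{equation}\label{eq:povm}
v\le\frac{1+v_\cL}{3-v_\cL}.
\end{equation}
The right-hand side exceeds $v_\cL$ by $(1-v_\cL)^2/(3-v_\cL)>0$. Whatever the value of $v_\cL$, there are therefore nonlocal two-qubit states that are useless for standard DIQKD with arbitrary measurements.

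Two recent preprints make this range explicit. According to Ref.~\cite{POVM26}, $v_\cL$ coincides with the locality threshold for projective measurements, and Ref.~\cite{Cap26} shows that the latter is at least $0.6910$. With these inputs, Eq.~\eqref{eq:povm} covers all $v\le0.7323$. The numerical gain over $0.7263$ is due to those works. What we add is that the attack succeeds for non-projective measurements with any number of outcomes.

\prlparagraph{CHSH-based protocols}
The biased CHSH protocols analysed in Ref.~\cite{FBL+21} use the measurements above with $0<\theta<\pi/2$, together with a third setting $B_2=Z$ for Bob. They were shown there to be insecure for $v\le(1+v^\theta_\cL)/(3-v^\theta_\cL)$, where $v_\cL^\theta=1/(\cos\theta+\sin\theta)$. In that attack, Bob's third measurement is implemented faithfully in the nonlocal rounds. Eve does better by making it output a random bit in those rounds, which places the observed errors where she is ignorant.

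We derive two consequences in the Supplemental Material. First, if Alice measures $-Z$ and $-X$ and Bob performs any number of projective measurements, the correlation is keyless for
\begin{equation}\label{eq:manyBob}
v\le\frac{4+\sqrt2}{7}\approx0.7735 .
\end{equation}
For the protocols of Refs.~\cite{ABG+07,SGP+21}, this replaces the value $0.7445$. Second, let $\vartheta=\min\{\theta,\frac\pi2-\theta\}$. If $\tan(\vartheta/2)\le3/10$, that is, $\vartheta\lesssim33.4^\circ$, then the three-setting correlation yields a key if and only if
\begin{equation}\label{eq:three}
v>\frac{5}{5\cos\vartheta+4\sin\vartheta}.
\end{equation}
In this range, the dedicated key setting does not improve the noise tolerance at all. Together, Eqs.~\eqref{eq:manyBob} and \eqref{eq:three} strictly enlarge the region of insecurity of Ref.~\cite{FBL+21} for every $\theta$.

\prlparagraph{Discussion}
We determined the CHSH value that guarantees a key in standard DIQKD, and the critical visibility of the Werner state with two binary measurements per party. In both cases the repetition code, applied across several pairs of settings, works until a CC attack makes every standard protocol fail.

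Our impossibility results use individual attacks, so they also hold against stronger adversaries. Our security results are asymptotic and assume collective attacks. We have not extended them to devices with memory, for which tools have recently appeared \cite{Mem26}. The block length grows as the threshold is approached, and the rates there are very small.

Two gaps remain when more settings are allowed. For the three-setting correlation with $\theta=\pi/4$, the threshold lies between $(4+\sqrt2)/7$ and $(6\sqrt2-3)/7$. For the Werner state with unrestricted measurements, it lies between $0.7323$ and $5/\sqrt{41}$. Improving on the latter value requires more settings, more outcomes, or a protocol that keeps some of the settings private \cite{AGM06}.

\newpage
\onecolumngrid
\appendix

\begin{center}
\large{\bf Supplemental Material}
\end{center}

\section{Advantage distillation with several pairs of settings}

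In this section, we show that condition \eqref{eq:ad} yields a key. The argument adapts the Chernoff-type analysis of Refs.~\cite{SLT22,HTB24} to blocks with mixed settings, and it gives a bound that is uniform over all attacks. Write $\eps=\sum_{x,y}\pi_{xy}\eps_{xy}$. Since $Q_{xy}\le1-\eps_{xy}$, condition \eqref{eq:ad} implies $\eps<1/2$.

Alice and Bob choose their settings uniformly and announce them. After parameter estimation, they publicly discard rounds at random so that the remaining settings are distributed according to $\pi$, and they group these rounds into blocks of length $n$. In each block, Alice picks a uniform bit $K$ and announces $m_j=a_j\oplus K$ for $j=1,\dots,n$. Bob accepts the block if all the bits $b_j\oplus m_j$ are equal, and calls their value $K'$. A block is accepted with probability $(1-\eps)^n+\eps^n$, and in an accepted block $K\neq K'$ has probability
\begin{equation}
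\delta_n=\frac{\eps^n}{(1-\eps)^n+\eps^n}\le\Big(\frac{\eps}{1-\eps}\Big)^n .
\end{equation}

Conditioned on acceptance and on $K=K'$, the bit $K$ is uniform. For $K=c$, Eve's state including the public data is $\omega_c^{\otimes n}$, where
\begin{equation}
\omega_c=\frac1{1-\eps}\sum_{x,y,m}\pi_{xy}\ketbraq{x,y,m}\otimes\rho^{xy}_{m\oplus c,\,m\oplus c}.
\end{equation}
By Eq.~\eqref{eq:ad},
\begin{equation}
F:=\tr[\sqrt{\omega_0}\sqrt{\omega_1}]=\frac{\sum_{x,y}\pi_{xy}Q_{xy}}{1-\eps}\ge F_0:=\frac{Q_0}{1-\eps}>\frac\eps{1-\eps}.
\end{equation}
Moreover, $\omega_1=U\omega_0U$, where $U$ is the Hermitian unitary that flips $m$. Given a spectral decomposition $\omega_0=\sum_i\lambda_i\ketbraq{i}$, define
\begin{equation}
P_0(i,j)=\lambda_i|\la i|U\ket j|^2,\qquad P_1(i,j)=\lambda_j|\la i|U\ket j|^2=P_0(j,i).
\end{equation}
These are the Nussbaum--Szko{\l}a distributions of the two states. By Ref.~\cite{NS09}, every measurement that discriminates the equiprobable states $\omega_0^{\otimes n}$ and $\omega_1^{\otimes n}$ has error probability $p_\text{err}\ge\frac14\sum\min\{P_0^{\otimes n},P_1^{\otimes n}\}$.

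Consider $L=\ln(P_0/P_1)$ under the probability distribution $\sqrt{P_0P_1}/F$. Exchanging $i$ and $j$ shows that $L$ is symmetric about zero. Furthermore, $\mathbb E[L^2]/8\le\mathbb E[\cosh(L/2)]\le1/F$. For independent copies $L_1,\dots,L_n$ we thus have $\mathbb E|\sum_jL_j|\le\sqrt{8n/F}$, and Jensen's inequality gives
\begin{equation}
p_\text{err}\ge\frac14F^n\,\mathbb E\Big[e^{-|\sum_jL_j|/2}\Big]\ge\frac14F_0^n\,e^{-\sqrt{2n/F_0}} .
\end{equation}

The conditional von Neumann entropy is at least the min-entropy, which equals $-\log_2(1-p_\text{err})\ge p_\text{err}$ for the optimal measurement. Telling Eve whether $K=K'$ can only decrease her uncertainty. The Devetak--Winter rate \cite{DW05} per accepted block therefore satisfies
\begin{equation}
H(K|E)-H(K|K')\ge\frac{1-\delta_n}{4}F_0^n\,e^{-\sqrt{2n/F_0}}-h(\delta_n),
\end{equation}
where $E$ includes the public data and $h$ is the binary entropy. Since $h(\delta_n)=O\big(n[\eps/(1-\eps)]^n\big)$ and $F_0>\eps/(1-\eps)$, the bound is positive for some $n$ that depends only on $Q_0$ and $\eps$. In the main text, $Q_0=(S-2)/z$ and $\eps$ are affine functions of the correlation. The bound is continuous in both, so it stays positive under a sufficiently small tolerance in parameter estimation.

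\section{Zero key for all pairs of binary measurements on the Werner state}

In this section, we show that for $v\le5/\sqrt{41}$, two binary measurements per party on $\rho^v$ always give a keyless correlation.

A binary qubit POVM is a mixture of rank-one projective measurements and constant ones. If one of the four measurements is constant, the correlation is local. By convexity, we may therefore assume rank-one projective measurements. The marginals are then uniform and $C_i=v\,T_i$, where $T_{xy}=(-1)^{xy}\vec\alpha_x\cdot\vec\beta_y$ for some unit vectors. If the correlation is nonlocal, it violates a CHSH inequality \cite{Fin82}, so after a relabelling we have $S>2$. It remains to satisfy Eq.~\eqref{eq:attack}.

\emph{Dual problem.} Let $\mathcal D$ be the convex hull of the vectors $(\cos\gamma_i)_{i=1}^4$ with $\gamma_i\in[0,\pi/2]$ and $\sum_i\gamma_i=\pi$. This set is compact and invariant under permutations. Its elements are quantum: on a maximally entangled state, take coplanar directions $\vec\alpha_1,\vec\beta_0,\vec\alpha_0,\vec\beta_1,-\vec\alpha_1$ separated by the four angles.

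We maximise $\sum_iX_i-2w$ over the convex cone $\{(w,X):w\ge0,\ X\in w\mathcal D\}$, subject to $w+X_i\le1-C_i$. The feasible set is compact, and the origin satisfies the constraints strictly. By Lagrange duality, the maximum equals the minimum of $\sum_im_i(1-C_i)$ over all $m_i\ge0$ with
\begin{equation}\label{eqs:dual}
\sum_i(1-m_i)D_i\le2+M\quad\forall D\in\mathcal D,\qquad M:=\sum_im_i .
\end{equation}
Equation \eqref{eq:attack} requires this value to be at least $\sum_iC_i-2$. It is thus enough to show that Eq.~\eqref{eqs:dual} implies
\begin{equation}\label{eqs:goal}
\sum_i(1+m_i)T_i\le\frac{\sqrt{41}}5(2+M).
\end{equation}

\emph{Weighted Tsirelson bound.} For $u\in\mathbb R^4$ with positive entries, let $P=u_1u_2$ and $P'=u_3u_4$, and define $\Omega(u)>0$ by
\begin{equation}\label{eqs:Omega}
\begin{split}
\Omega(u)^2&=\sum_iu_i^2+PP'\sum_iu_i^{-2}=(P+P')\Big(\frac{u_1^2+u_2^2}P+\frac{u_3^2+u_4^2}{P'}\Big)\\
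&=(u_1+u_2)^2+(u_3+u_4)^2+(u_1-u_2)^2\frac{P'}P+(u_3-u_4)^2\frac P{P'} .
\end{split}
\end{equation}
The first form shows that $\Omega$ is symmetric in its arguments. We need two known facts about it (see e.g.\ Ref.~\cite{LMS+23}), whose short proofs we include.

First, $\sum_iu_iT_i\le\Omega(u)$. Indeed, with the pairs ordered as $00,01,10,11$, the sum is at most $R+R'$, where $R=|u_1\vec\beta_0+u_2\vec\beta_1|$ and $R'=|u_3\vec\beta_0-u_4\vec\beta_1|$, and
\begin{equation}\label{eqs:RR}
(R+R')^2\le(P+P')\big(R^2/P+R'^2/P'\big)=\Omega(u)^2 .
\end{equation}

Second, if all $u_i\in[\frac12,1]$, then $\sum_iu_iD_i=\Omega(u)$ for some $D\in\mathcal D$. To see this, let $\gamma_i=\arcsin(\eta/u_i)$. At $\eta=\min_iu_i$ these angles add up to at least $\frac\pi2+3\cdot\frac\pi6=\pi$, so they add up to exactly $\pi$ for some $\eta>0$. Set $\phi=\gamma_1+\gamma_2$, $R=u_1\cos\gamma_1+u_2\cos\gamma_2$ and $R'=u_3\cos\gamma_3+u_4\cos\gamma_4$. Then $R^2=u_1^2+u_2^2+2P\cos\phi$, $R'^2=u_3^2+u_4^2-2P'\cos\phi$ and $R/P=R'/P'=(\sin\phi)/\eta$, so Eq.~\eqref{eqs:RR} holds with equality.

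\emph{Restricting the multipliers.} From now on we use only the symmetric bound $\sum_iu_iT_i\le\Omega(u)$, so we may assume $m_1\ge m_2\ge m_3\ge m_4$. Let $r=M-m_1$. The vector $m$ is a convex combination of $(m_1,r,0,0)$, $(m_1,0,r,0)$ and $(m_1,0,0,r)$, whence
\begin{equation}
\sum_i(1+m_i)T_i\le\Omega(1+m_1,1+r,1,1)=(2+M)\sqrt{1+\frac1{(1+m_1)(1+r)}} .
\end{equation}
This proves Eq.~\eqref{eqs:goal} if $(1+m_1)(1+r)\ge25/16$. We may therefore assume $M+m_1r<9/16$.

We claim that $m_1\le1/2$. Otherwise $r<1/24$ and $M<9/16-r/2$. Equation \eqref{eqs:dual} for $D=\frac{\sqrt3}2(0,1,1,1)$ would then give $\frac{\sqrt3}2(3-r)<\frac{41}{16}-\frac r2$, which forces $r>0.09$, a contradiction. The second fact above now applies to $u=1-m$, and Eq.~\eqref{eqs:dual} gives
\begin{equation}\label{eqs:minus}
\Omega(1-m)\le2+M .
\end{equation}
Finally, Eq.~\eqref{eqs:dual} for $D=\frac1{\sqrt2}(1,1,1,1)$ gives $M\ge6\sqrt2-8>0.48$.

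\emph{The remaining range.} By Eq.~\eqref{eqs:minus}, the goal \eqref{eqs:goal} follows from
\begin{equation}
\Delta:=\Omega(1+m)^2-\tfrac25\,\Omega(1-m)^2-\tfrac{31}{25}(2+M)^2\le0 .
\end{equation}
Put $N=m_1+m_2$, $N'=m_3+m_4$, $d=m_1-m_2$, $d'=m_3-m_4$ and
\begin{equation}
\varrho_\pm=\frac{(1\pm m_3)(1\pm m_4)}{(1\pm m_1)(1\pm m_2)} .
\end{equation}
The last form in Eq.~\eqref{eqs:Omega} reads $\Omega(1\pm m)^2=(2\pm M)^2+4-2NN'+d^2\varrho_\pm+d'^2/\varrho_\pm$. Hence
\begin{equation}
\Delta\le-\tfrac{16}{25}\big(M-\tfrac12\big)^2-\tfrac65NN'+d^2\big(\varrho_+-\tfrac25\varrho_-\big)+d'^2/\varrho_+ .
\end{equation}
We have $d'^2\le N'm_2=N'(N-d)/2$ and $1/\varrho_+\le(1+N/2)^2<2$, so the last term is at most $\frac65N'(N-d)$. It thus suffices to prove
\begin{equation}\label{eqs:last}
d\,\varrho_+(1-\chi)\le\tfrac65N',\qquad\text{where}\quad\chi:=\frac{2\varrho_-}{5\varrho_+}=\frac25\,\frac{f(m_1)f(m_2)}{f(m_3)f(m_4)},\quad f(m)=\frac{1+m}{1-m}.
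\end{equation}
Note that $f$ is increasing, $f(m)\ge e^{2m}$ and $1/f(m)\ge1-2m$.

If $m_1\ge3/7$, then $f(m_1)\ge5/2$, and so $\chi\ge1-2m_4\ge1-N'$. Since $d\,\varrho_+\le1$, Eq.~\eqref{eqs:last} follows.

If $m_1<3/7$, we use $\frac25e^{2M}>\frac25e^{0.96}>1$ and $N'<1/2$ to obtain
\begin{equation}
\chi\ge e^{-2N'}(1-2m_3)(1-2m_4)\ge(1-2N')^2\ge1-4N' .
\end{equation}
In this case
\begin{equation}
d\,\varrho_+\le\frac{(m_1-m_2)(1+m_2)}{1+m_1}\le\frac{m_1}{1+m_1}<\frac3{10},
\end{equation}
and Eq.~\eqref{eqs:last} follows again. This completes the proof.

\section{Attacks on protocols with additional settings for Bob}

In this section, we prove Eqs.~\eqref{eq:manyBob} and \eqref{eq:three}. Alice measures $-Z$ and $-X$, and all marginals are uniform. Each setting of Bob is then described by the vector $(\la A_0B_y\ra,\la A_1B_y\ra)$, which has length at most $v$.

Eve uses two kinds of rounds. In the nonlocal rounds, Alice's device measures $-Z$ or $-X$ on a singlet. For each $y$ separately, Bob's device can then realise any vector $(D_0,D_1)$ in the unit disc. In the local rounds, Alice's two outcomes are independent uniform bits. Bob's device copies one of them, possibly with a flip, or outputs a random bit. For each $y$ separately, it can thus realise any vector $(L_0,L_1)$ with $|L_0|+|L_1|\le1$.

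\emph{Arbitrarily many settings.} Let $w=1-v$ and $\kappa=v/(1-v)$, so that Eq.~\eqref{eq:manyBob} is equivalent to $\kappa\le2+\sqrt2$. By changing signs, exchanging the two coordinates, and shrinking $D$ and $L$ by a common factor, it suffices to treat the vectors $v(\cos\beta,\sin\beta)$ with $0\le\beta\le\pi/4$. Define
\begin{equation}
c_0=1-\cos\beta,\quad c_1=1-\sin\beta,\quad u=\cos\beta+\sin\beta-1,\quad d_0=\min\{u/2,\,c_0\},\quad d_1=u-d_0,
\end{equation}
and choose $D_x=\kappa d_x$ and $L_x=1-c_x-d_x$. Then $wD_x+(1-w)L_x=v(1-c_x)$, as required. The $L_x$ add up to one, and they are non-negative because $d_x\le u$. Condition \eqref{eq:unbiased} reduces to $d_x\le c_x$. This holds because $c_0\le c_1$ and $c_0+c_1=1-u\ge u$.

It remains to check that $D$ lies in the unit disc, for which it is enough that $d_0^2+d_1^2\le(2+\sqrt2)^{-2}=(\sqrt2-1)^2/2$. If $d_0=u/2$, this follows from $u\le\sqrt2-1$. Otherwise $\tau=\tan(\beta/2)<1/3$, and
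\begin{equation}
d_0^2+d_1^2=\frac{4\tau^2(5\tau^2-4\tau+1)}{(1+\tau^2)^2}\le\frac2{25}<\frac{(\sqrt2-1)^2}{2}.
\end{equation}
The first inequality holds because
\begin{equation}
(1+\tau^2)^2-50\tau^2(5\tau^2-4\tau+1)=(1-3\tau)\big[(1-3\tau)+\tau(83\tau^2-39\tau+6)\big],
\end{equation}
and the quadratic on the right has no real root. This proves Eq.~\eqref{eq:manyBob}.

\emph{The three-setting protocols.} We treat $\theta=\vartheta\le\pi/4$; the other case follows by exchanging $s$ and $t$. If Eq.~\eqref{eq:three} holds, then $5s+4t>5$. This is Eq.~\eqref{eq:key} with $(\mu,\nu)=(1,0)$, so the first two settings already yield a key.

For the converse, by mixing with white noise it suffices to consider $v=5/(5\cos\theta+4\sin\theta)$, where $5s+4t=5$. Take $w=t/2$. For $y=0,1$, Eve uses the flipped correlators $(D_\dd,D_\oo)=(\frac35,\frac45)$ in the nonlocal rounds and $(s-\frac35w,\,t-\frac45w)/(1-w)$ in the local rounds. The latter two numbers are non-negative and add up to one, so the local model above realises them. Condition \eqref{eq:unbiased} reads $\frac85w\le1-s$, which is an equality, and $\frac95w\le1-t$, which is equivalent to $\tan\theta\le10/11$. This is satisfied, since $\tan(\theta/2)\le3/10$ means $\tan\theta\le60/91$.

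For $y=2$, the observed vector is $(v,0)$. Eve takes $D=(0,0)$ and $L=(v/(1-w),0)$. Both the locality of $L$ and condition \eqref{eq:unbiased} reduce to $w\le1-v$. Dividing by $v$, this becomes $1-\cos\theta\le\frac3{10}\sin\theta$, that is, $\tan(\theta/2)\le3/10$. This proves Eq.~\eqref{eq:three}.

Finally, we compare with Ref.~\cite{FBL+21}. With $u=\cos\vartheta+\sin\vartheta-1$, the inverse of the critical visibility found there is $1+u-u^2/(2+u)$, whereas the inverse of the threshold in Eq.~\eqref{eq:three} is $1+u-\frac15\sin\vartheta$. The latter is strictly smaller, because $0<u\le\sin\vartheta$ and $u/(2+u)<1/5$. For $\tan(\vartheta/2)>3/10$ we have $v_\cL^\theta<109/151$, so the earlier bound is below $0.76$, and Eq.~\eqref{eq:manyBob} improves on it.

\end{document}
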